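\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PE}{\widetilde{\mathbf{E}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Cauchy's Estimate, Tensor Powers, and\\ Approximate Optimization over the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a real homogeneous polynomial of degree $d$ in $n$ variables. The
task is to find a unit vector at which $|f|$ is nearly maximal. Bhattiprolu,
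Ghosh, Guruswami, Lee and Tulsiani proved that deterministic time $n^{O(q)}$
suffices to come within a factor $2^{O(d)}(n/q)^{d/2-1}$ of the level-$q$
sum-of-squares bound. The factor improves to $2^{O(d)}(n/q)^{d/4-1/2}$ for
non-negative coefficients, and is $2^{O(d)}\sqrt{1+m/q}$ for $m$ monomials.

We give a short, elementary proof of all three bounds and of the algorithms.
For arbitrary and sparse polynomials, we write down one matrix and bound its
blocks by Cauchy's coefficient estimate. For non-negative coefficients, we
apply Cauchy--Schwarz twice to each monomial. No reduction to multilinear
polynomials is needed. The second argument also shows that the additional
moment constraints in the original theorem can be dropped.
\end{abstract}

\section{Introduction}

For a real homogeneous polynomial $f$ of degree $d$ in $n$ variables, we want
to approximate
\[
  \|f\|_2 ~:=~ \max_{x\in\R^n,\ \|x\|=1} |f(x)| .
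\]
Degree two is an eigenvalue problem, while higher degrees are NP-hard.
Bhattiprolu, Ghosh, Guruswami, Lee and Tulsiani \cite{BGGLT17} established a
trade-off between approximation ratio and running time, measured against the
sum-of-squares (SoS) hierarchy. Their proof splits a power of $f$ into
multilinear pieces, controls the pieces by a weak decoupling lemma, and then
develops the same theory for polynomials whose coefficients are polynomials.
This paper proves their main theorem without these steps.

\subsection{Our Algorithmic Results}

Let $g$ be homogeneous of even degree $q$. A real symmetric matrix $M$
\emph{represents} $g$ if $g(x)=(x^{\otimes q/2})^T M x^{\otimes q/2}$ for all
$x$. Put
\[
  \Lambda(g) ~:=~ \inf\{\lambda_{\max}(M) \;:\; M \text{ represents } g\}.
\]
When $2d$ divides $q$, evaluating at unit vectors gives
$\|f\|_2\le\Lambda(f^{q/d})^{d/q}$. The theorem is a constructive converse.

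\begin{theorem}[cf.\ {\cite[Theorem 1.1]{BGGLT17}}]\label{thm:main}
Let $f$ be homogeneous of degree $d\ge2$ in $n$ variables, and let $q\le n$ be
a positive multiple of $2d$. In each of the cases
\begin{align*}
 &\text{arbitrary $f$:} & c&=(6e^2\,n/q)^{d/2-1},\\
 &\text{$f$ with non-negative coefficients:} & c&=(24e^2\,n/q)^{d/4-1/2},\\
 &\text{$f$ with $m$ monomials:} & c&=e^{(d+1)/2}\sqrt{1+dm/q},
\end{align*}
a deterministic algorithm finds, in time $n^{O(q)}$, a unit vector $x\in\R^n$
with
\[
  \Lambda(f^{q/d})^{d/q} ~\le~ (2e)^d\,c\,|f(x)| ~\le~ (2e)^d\,c\,\|f\|_2 .
\]
\end{theorem}

\begin{remark}
As in \cite{BGGLT17}, the dependence on the degree outside the powers of $n/q$
and $m/q$ is $2^{O(d)}$. The sparse factor is written there as
$2^{O(d)}\sqrt{m/q}$. A valid factor is never below $1$, so that expression
presupposes $m\ge 2^{-O(d)}q$ (consider $f=x_1^d$). In this range it agrees
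with ours.
\end{remark}

\begin{remark}
Our proof uses only that $q$ is even and divisible by $d$, provided the
conclusion is read before taking roots. Divisibility by $2d$ serves to make
$\Lambda(f^{q/d})^{d/q}$ an upper bound on $\|f\|_2$.
\end{remark}

\subsection{Connection to the Sum-of-Squares Hierarchy}

By duality, $\Lambda(g)$ is the largest value that a degree-$q$
pseudo-expectation on the sphere assigns to $g$. For non-negative
coefficients, \cite{BGGLT17} bounds a quantity $\Lambda_C$ instead. It is the
maximum over those pseudo-expectations which also respect the constraints
$x^\beta\ge0$ for $|\beta|=2q/d$. Since $\Lambda_C\le\Lambda$,
Theorem~\ref{thm:main} contains their bound and shows that the constraints are
unnecessary. This strengthening is the only place where we use duality.

\subsection{Related Previous and Recent Works}

\head{Arbitrary polynomials.}
For fixed $d$, polynomial-time algorithms achieve the ratios $O(n^{d/2-1})$
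\cite{HLZ10} and $O((n/\log n)^{d/2-1})$ \cite{So11}. Hsieh, Kothari, Pesenti
and Trevisan \cite{HKPT24} recover the trade-off for cubics by reweighting
pseudo-distributions, and obtain a faster algorithm.

The closest work is by Jeronimo, Wu and Xu \cite{JWX26}, who give a short proof
of the $(n/q)^{d/2-1}$ rate for arbitrary polynomials of fixed degree. They
fill $d-2$ slots of the tensor with vectors that maximize a high pseudo-moment.
Their analysis combines a pseudo-H\"older inequality with moments of the
uniform measure on the sphere. Our proof of this case (Lemmas~\ref{lem:cauchy}
and~\ref{lem:block} and a count of monomials) involves no pseudo-expectations
and no integration. The same two lemmas give the $2^{O(d)}$ constant, an
explicit finite search space for the algorithm, and the sparse case.

\head{Non-negative coefficients and sparse polynomials.}
Barak, Kelner and Steurer \cite{BKS14} give additive guarantees for
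non-negative coefficients. For the two multiplicative bounds above, we know of
no earlier proof other than that of \cite{BGGLT17}.

\head{Sources of the ingredients.}
Leaving two slots of the tensor to an eigenvalue computation, and polarizing
afterwards, is standard \cite{HLZ10,So11}. From \cite{BGGLT17} we take the idea
of raising the resulting quadratic form to a power, and the use of a Frobenius
norm and a monomial count in the sparse case. Our test vectors are simplified
versions of theirs, which also combine square roots of multi-indices with roots
of unity or with the all-ones vector. Lemma~\ref{lem:nonneg} plays the role of
their folded Perron--Frobenius lemma.

Lemma~\ref{lem:cauchy} is the classical Cauchy estimate. The discrete form we
use appears, for products of linear forms, in the permanent estimator of
Aaronson and Hance \cite{AH14}. Hilbert space norms of powers of $f$ were used
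to estimate $\|f\|_2$ by Barvinok \cite{Bar02} and Friedland \cite{Fri21}. Our
contribution is to show that these tools apply directly to every monomial,
multilinear or not.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} explains
the idea. Section~\ref{sec:general} treats arbitrary and sparse polynomials,
and Section~\ref{sec:nonneg} treats non-negative coefficients.
Section~\ref{sec:alg} gives the algorithms and completes the proof of
Theorem~\ref{thm:main}.

\section{Preliminaries and Notation}\label{sec:prelim}

\head{Polynomials.}
Let $\N^n_r$ be the set of $\beta\in\N^n$ with $|\beta|=\sum_i\beta_i=r$. Write
$x^\beta=\prod_i x_i^{\beta_i}$ (with $0^0=1$) and $\beta!=\prod_i\beta_i!$.
For a tuple $I\in[n]^r$, write $x^I=x_{I_1}\cdots x_{I_r}$. The number of
tuples $I$ with $x^I=x^\beta$ is
\[
  w_\beta ~:=~ |\beta|!/\beta! .
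\]
We use the elementary inequalities
\begin{equation}\label{eq:elem}
  (s/e)^s\le s!\le s^s,
  \qquad
  \binom{a+s-1}{s}\le\bigl(e\,(1+a/s)\bigr)^s .
\end{equation}

\head{Matrices.}
On real or complex vectors $\|\cdot\|$ is the Euclidean norm, and on matrices
it is the spectral norm.

\begin{definition}
A \emph{matrix form of type $(r,t)$} is a polynomial
$A(y)=\sum_{\beta\in\N^n_r}A_\beta\,y^\beta$ whose coefficients are real
symmetric matrices indexed by $[n]^t$. It defines the polynomial
\[
  g_A(x) ~:=~ (x^{\otimes t})^T A(x)\, x^{\otimes t}
\]
of degree $r+2t$. We always take $r\ge2$ even.
\end{definition}

Fix $f,d,q$ as in Theorem~\ref{thm:main}, and put $k=q/d$. Let $T$ be the
symmetric $d$-linear form with $f(x)=T(x,\dots,x)$, extended multilinearly to
$\C^n$. Let $H(y)$ be the $n\times n$ matrix with
$a^TH(y)b=T(y,\dots,y,a,b)$. Then $f(x)=x^TH(x)x$. Hence, for $d\ge3$,
\begin{equation}\label{eq:power}
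  A(y)=H(y)^{\otimes k}
  \quad\text{satisfies}\quad
  g_A=f^k
  \quad\text{and}\quad
  \|A(y)\|=\|H(y)\|^k .
\end{equation}
This form has type $(r,k)$, where $r=(d-2)k=q-2k$ is even and
$q/3\le r\le q\le n$. If $f$ has non-negative coefficients, then every
$A_\beta$ is entrywise non-negative.

\head{Pseudo-expectations} (used only in Section~\ref{sec:nonneg}).
A degree-$q$ pseudo-expectation is a linear functional $\PE$ on homogeneous
polynomials of degree $q$ such that $\PE[\|x\|^q]=1$ and $\PE[p^2]\ge0$ for
all homogeneous $p$ of degree $q/2$. The form $(p,p')\mapsto\PE[pp']$ is
positive semidefinite, so it obeys Cauchy--Schwarz. The standard duality
statement is
\begin{equation}\label{eq:dual}
  \Lambda(g)=\max_{\PE}\ \PE[g].
\end{equation}
We recall its proof. If $M$ represents $g$, then
$\lambda_{\max}(M)\|x\|^q-g$ is a sum of squares, which gives ``$\ge$''.
Conversely, let $X$ range over the compact convex set of positive semidefinite
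matrices of trace one. The minimax theorem gives
$\Lambda(g)=\inf_M\max_X\langle M,X\rangle=\max_X\inf_M\langle M,X\rangle$.
The last infimum is $-\infty$ unless $\langle M,X\rangle$ depends only on the
polynomial that $M$ represents. In that case it defines a pseudo-expectation.

\section{Overview of Proofs and Techniques}\label{sec:overview}

The number $w_\beta$ of matrix positions available to a monomial $y^\beta$
varies between $1$ and $r!$. This is the obstacle that led \cite{BGGLT17} to
reduce to multilinear polynomials. However, Cauchy's estimate says that a
monomial with few positions has a correspondingly small coefficient:
$\|A_\beta\|^2\le e^r w_\beta\max_{\|y\|=1}\|A(y)\|^2$, where $y$ is complex.
Spreading $A_\beta$ evenly over its positions contributes
$\|A_\beta\|^2/w_\beta$ to the sum of the squared norms of the blocks. So
$w_\beta$ cancels, and it only remains to count monomials.

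For example, when $d=4$ the form \eqref{eq:power} has degree $r=2k$, and so has
at most $O(n/k)^{2k}$ monomials. The square root of this count is $O(n/k)^k$,
which is the desired factor $O(n/q)$ for each of the $k$ copies of $f$.

For non-negative coefficients we dominate monomials instead of extracting them.
Given a unit vector $x$, draw $r/2$ indices independently from the distribution
$(x_i^2)_i$, and let $\theta\in\N^n_{r/2}$ record the counts. For a unit vector
$y_\theta$ depending only on $\theta$, it turns out that
$|x^\beta|\le O(n/r)^{r/4}\,\E[y_\theta^\beta]$ for all $\beta\in\N^n_r$. The
proof uses only Cauchy--Schwarz, so it applies to pseudo-expectations.

\section{Results for Arbitrary and Sparse Polynomials}\label{sec:general}

\subsection{Bounding $\Lambda$ by Evaluations at Roots of Unity}

For $\beta\in\N^n_r$, define
\[
  Y_\beta ~:=~ \Bigl\{\bigl(\zeta_i\sqrt{\beta_i/r}\,\bigr)_{i\in[n]}
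  \;:\; \zeta_i^{\,\beta_i+1}=1 \text{ for all } i\Bigr\}.
\]
This is a set of $\prod_i(\beta_i+1)\le2^r$ complex unit vectors. For
$B\subseteq\N^n_r$, put $Y_B=\bigcup_{\beta\in B}Y_\beta$.

\begin{lemma}[Cauchy's estimate]\label{lem:cauchy}
For every matrix form $A$ of type $(r,t)$ and every $\beta\in\N^n_r$,
\[
  \|A_\beta\|^2 ~\le~ e^r\,w_\beta\,\max_{y\in Y_\beta}\|A(y)\|^2 .
\]
\end{lemma}

\begin{proof}
Choose the roots of unity $\zeta_i$ independently and uniformly, and let
$y\in Y_\beta$ be the resulting vector. For $\beta'\in\N^n_r$, the mean of
$\zeta^{\beta'-\beta}$ vanishes unless $\beta_i+1$ divides $\beta'_i-\beta_i$
for every $i$. This condition forces $\beta'_i\ge\beta_i$ for every $i$, and
hence $\beta'=\beta$. Therefore
\[
  \E\bigl[\zeta^{-\beta}A(y)\bigr]=\rho\,A_\beta,
  \qquad\text{where}\quad
  \rho^2=\prod_i\Bigl(\frac{\beta_i}{r}\Bigr)^{\beta_i}
  \ge\frac{\beta!}{e^r\,r!}=\frac1{e^rw_\beta}.
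\]
The left-hand side has norm at most $\max_{y\in Y_\beta}\|A(y)\|$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $A$ be a matrix form of type $(r,t)$ with $A_\beta=0$ for all
$\beta\notin B$. Then
\[
  \Lambda(g_A) ~\le~ \sqrt{e^r|B|}\;\max_{y\in Y_B}\|A(y)\| .
\]
\end{lemma}

\begin{proof}
For $I,J\in[n]^{r/2}$, set $M_{IJ}=A_\beta/w_\beta$, where $x^\beta=x^Ix^J$.
Each $\beta$ arises from exactly $w_\beta$ pairs $(I,J)$, so the symmetric
block matrix $M=(M_{IJ})$ represents $g_A$. For a unit vector $z$ with blocks
$z_I$, Cauchy--Schwarz gives
\[
  z^TMz ~\le~ \sum_{I,J}\|M_{IJ}\|\,\|z_I\|\,\|z_J\|
  ~\le~ \Bigl(\sum_{I,J}\|M_{IJ}\|^2\Bigr)^{1/2}
  ~=~ \Bigl(\sum_{\beta\in B}\frac{\|A_\beta\|^2}{w_\beta}\Bigr)^{1/2}.
\]
Apply Lemma~\ref{lem:cauchy} to each summand.
\end{proof}

\subsection{$(n/q)^{d/2-1}$-Approximation for Arbitrary Polynomials}

\begin{theorem}\label{thm:general}
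Let $d\ge3$, $r=(d-2)k$ and $B=\N^n_r$. Then
\[
  \Lambda(f^k)^{1/k} ~\le~ (6e^2n/q)^{d/2-1}\max_{y\in Y_B}\|H(y)\| .
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:block} to \eqref{eq:power}. By \eqref{eq:elem} and
$q/3\le r\le n$, we have $|B|=\binom{n+r-1}{r}\le(2en/r)^r\le(6en/q)^r$. Take
$k$-th roots, noting that $r/(2k)=d/2-1$.
\end{proof}

\subsection{$\sqrt{1+m/q}$-Approximation for Sparse Polynomials}

\begin{theorem}\label{thm:sparse}
Suppose $f$ has $m$ monomials. Let $B\subseteq\N^n_q$ consist of all sums of
$k$ of their exponent vectors, with repetition allowed. Then
\[
  \Lambda(f^k)^{1/k} ~\le~ e^{(d+1)/2}\sqrt{1+dm/q}\;\max_{y\in Y_B}|f(y)| .
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:block} to the $1\times1$ form $A(y)=f(y)^k$, of type
$(q,0)$. By \eqref{eq:elem}, $|B|\le\binom{m+k-1}{k}\le(e(1+dm/q))^k$. Take
$k$-th roots.
\end{proof}

\section{Results for Polynomials with Non-negative Coefficients}\label{sec:nonneg}

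\subsection{Bounding $\Lambda$ by Evaluations at Positive Vectors}

Let $2\le r\le n$ be even, and put $D=(8e^2n/r)^{r/4}$. For
$\theta\in\N^n_{r/2}$, define the unit vector
\[
  y_\theta ~:=~ \Bigl(\sqrt{\tfrac{\theta_i}{r}+\tfrac1{2n}}\,\Bigr)_{i\in[n]} .
\]

\begin{lemma}\label{lem:split}
Every $\beta\in\N^n_r$ is a sum $\alpha+\gamma$ with
$\alpha,\gamma\in\N^n_{r/2}$ and
$(w_\alpha y_\alpha^\beta)(w_\gamma y_\gamma^\beta)\ge D^{-2}$.
\end{lemma}

\begin{proof}
List the $r$ factors of $x^\beta$ in sorted order and deal them alternately to
$x^\alpha$ and $x^\gamma$. Then $|\alpha_i-\gamma_i|\le1$ for all $i$. The
square of the $i$-th coordinate of $y_\alpha$ is at least $\alpha_i/r$. It is
also at least $(\alpha_i+1)/(2n)\ge\gamma_i/(2n)$. Hence
\[
  (y_\alpha^\beta)^2 ~\ge~
  \prod_i\Bigl(\frac{\alpha_i}{r}\Bigr)^{\alpha_i}
         \Bigl(\frac{\gamma_i}{2n}\Bigr)^{\gamma_i}
  ~\ge~ \frac{\alpha!\,\gamma!}{(2rn)^{r/2}} .
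\]
The same bound holds for $(y_\gamma^\beta)^2$ by symmetry. So the product in
the statement is at least
$((r/2)!)^2/(2rn)^{r/2}\ge(r/2e)^r/(2rn)^{r/2}=D^{-2}$.
\end{proof}

\begin{lemma}\label{lem:nonneg}
Let $A$ be a matrix form of type $(r,t)$ whose coefficients are entrywise
non-negative. Every pseudo-expectation of degree $r+2t$ satisfies
\[
  \PE[g_A] ~\le~ D\max_{\theta\in\N^n_{r/2}}\|A(y_\theta)\| .
\]
\end{lemma}

\begin{proof}
For $\theta\in\N^n_{r/2}$, let $v_\theta$ be the vector with entries
$v_\theta[K]=\PE[(x^\theta x^K)^2]^{1/2}$ for $K\in[n]^t$. By the multinomial
theorem,
\[
  \sum_\theta w_\theta\|v_\theta\|^2=\PE\bigl[\|x\|^r\,\|x\|^{2t}\bigr]=1 .
\]
Fix $\beta\in\N^n_r$ and $K,L\in[n]^t$, and split $\beta=\alpha+\gamma$ as in
Lemma~\ref{lem:split}. The monomial $x^\beta x^Kx^L$ factors both as
$(x^\alpha x^K)(x^\gamma x^L)$ and as $(x^\alpha x^L)(x^\gamma x^K)$. By
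Cauchy--Schwarz, its pseudo-expectation is at most $v_\alpha[K]v_\gamma[L]$ and
at most $v_\alpha[L]v_\gamma[K]$. Take the geometric mean of these bounds, and
write $s_\theta=w_\theta\,y_\theta^\beta\,v_\theta[K]v_\theta[L]\ge0$. Then
\[
  \PE[x^\beta x^Kx^L]
  ~\le~ \sqrt{v_\alpha[K]v_\alpha[L]\cdot v_\gamma[K]v_\gamma[L]}
  ~\le~ D\sqrt{s_\alpha s_\gamma}
  ~\le~ D\sum_\theta s_\theta .
\]
Multiply by $A_\beta[K,L]\ge0$ and sum over $\beta$, $K$ and $L$ to obtain
\[
  \PE[g_A] ~\le~ D\sum_\theta w_\theta\,v_\theta^TA(y_\theta)\,v_\theta
  ~\le~ D\max_\theta\|A(y_\theta)\| . \qedhere
\]
\end{proof}

\subsection{$(n/q)^{d/4-1/2}$-Approximation for Non-negative Coefficients}

\begin{theorem}\label{thm:nonneg}
Let $d\ge3$ and $r=(d-2)k$. If $f$ has non-negative coefficients, then
\[
  \Lambda(f^k)^{1/k} ~\le~ (24e^2n/q)^{d/4-1/2}
  \max_{\theta\in\N^n_{r/2}}\|H(y_\theta)\| .
\]
\end{theorem}

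\begin{proof}
Apply Lemma~\ref{lem:nonneg} to \eqref{eq:power} and use \eqref{eq:dual}. Since
$r\ge q/3$, we have $D^{1/k}=(8e^2n/r)^{(d-2)/4}\le(24e^2n/q)^{d/4-1/2}$.
\end{proof}

\section{Algorithms}\label{sec:alg}

It remains to turn a large value of $T$ into a large value of $f$ at a real
unit vector. This is the usual polarization argument; see \cite{HLZ10}.

\begin{lemma}\label{lem:round}
Given unit vectors $z_1,\dots,z_d\in\C^n$, one can use $4^d$ evaluations of $f$
to find a unit vector $x\in\R^n$ with
$|T(z_1,\dots,z_d)|\le(2e)^d|f(x)|$.
\end{lemma}

\begin{proof}
Let $\tau=|T(z_1,\dots,z_d)|$; we may assume $\tau>0$. By multilinearity, some
choice of $a_j\in\{\operatorname{Re}z_j,\operatorname{Im}z_j\}$ has
$|T(a_1,\dots,a_d)|\ge2^{-d}\tau$. For independent uniform signs
$\varepsilon_j$,
\[
  \E\Bigl[\varepsilon_1\cdots\varepsilon_d\,
  f\Bigl(\sum_j\varepsilon_ja_j\Bigr)\Bigr]=d!\;T(a_1,\dots,a_d),
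\]
because only the terms using every $a_j$ exactly once survive. So one of the
$4^d$ candidates $u=\sum_j\varepsilon_ja_j$ has $|f(u)|\ge d!\,2^{-d}\tau$. As
$0<\|u\|\le d$, the vector $x=u/\|u\|$ satisfies
$|f(x)|\ge d!\,(2d)^{-d}\tau\ge(2e)^{-d}\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the first two cases. If $d=2$, then $H$ is constant and
$H^{\otimes k}$ represents $f^k$. An eigenvector of $H$ whose eigenvalue has
largest absolute value then gives $\Lambda(f^k)^{1/k}\le\|H\|=|f(x)|$. If
$d\ge3$, find by enumeration the test vector $y$ attaining the maximum in
Theorem~\ref{thm:general} or Theorem~\ref{thm:nonneg}. From a top pair of
singular vectors of $H(y)$, obtain unit vectors $a,b\in\C^n$ with
$|a^TH(y)b|=\|H(y)\|$. Apply Lemma~\ref{lem:round} to $(y,\dots,y,a,b)$.

In the sparse case, find the test vector $y$ attaining the maximum in
Theorem~\ref{thm:sparse}, and apply Lemma~\ref{lem:round} to $(y,\dots,y)$.

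In every case the output satisfies
$\Lambda(f^k)^{1/k}\le(2e)^dc\,|f(x)|$. There are at most $(2n)^q$ test
vectors, and they can be listed in time $n^{O(q)}$. Each takes time $n^{O(d)}$
to process, as does the final rounding. The total time is $n^{O(q)}$.
\end{proof}

\begin{remark}
Like \cite{BGGLT17}, we have treated eigenvector computations as exact, but low
precision suffices. By Lemma~\ref{lem:round}, $|T|\le(2e)^d\|f\|_2$ on unit
vectors, while the value found is at least $n^{-O(d)}\|f\|_2$. So computing all
vectors to accuracy $n^{-O(d)}$ loses at most a constant factor.
\end{remark}

\section{Open Problems}

The proof suggests two questions that we have not resolved.
\begin{enumerate}
\item Can the test set of Theorem~\ref{thm:general} be replaced by an explicit
set of size $2^{O(q)}n^{O(d)}$, losing only a factor $2^{O(d)}$ against
$\Lambda(f^{q/d})^{d/q}$? Savings of this kind are obtained for cubics in
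\cite{HKPT24}.
\item Lemma~\ref{lem:block} symmetrizes only the variables that occur in
$A(y)$. Can a representation that also mixes in the remaining $2t$ variables
lower the exponent $d/2-1$?
\end{enumerate}

\end{document}
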